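\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{Triple $\zeta$-values and the dihedral Lie coalgebra:\\
a short proof of Goncharov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

{\bf 1. Multiple $\zeta$-values}. These are the numbers
$$
\zeta(n_1,\dots,n_m)=\sum_{0<k_1<\dots<k_m}\frac{1}{k_1^{n_1}\cdots k_m^{n_m}},
\qquad n_i\geq 1,\quad n_m>1,
$$
of weight $w=n_1+\dots+n_m$ and depth $m$. Let $Z_{w,m}$ be the $\Q$-span of
those of weight $w$ and depth at most $m$. Put
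$$
\overline Z_{w,m}:=Z_{w,m}\Big/\Bigl(Z_{w,m-1}+\sum Z_{w',m'}\cdot Z_{w'',m''}\Bigr),
$$
where the sum is over positive integers with $w'+w''=w$ and $m'+m''=m$.
Goncharov [G1] divides by $(2\pi i)^w$ and also factors out lower weights. His
space $\overline Z_{w,m}(1)$ is therefore a quotient of $\overline Z_{w,m}$, and
the upper bounds below apply to it.

\medskip
{\bf 2. The dihedral Lie coalgebra}. We recall from [G1] the Lie coalgebra
$\D=\D_{\bullet,\bullet}(1)$. The $\Q$-space $\D_{w,m}$ is generated by symbols
$\{n_1,\dots,n_m\}$ with $n_i\geq1$ and $\sum n_i=w$. Collect them in the series
$$
\{t_0:\dots:t_m\}:=\sum\{n_1,\dots,n_m\}\,(t_1-t_0)^{n_1-1}\cdots(t_m-t_0)^{n_m-1}.
$$
There are two kinds of relations. The {\it double shuffle relations} say that for
$0<k<m$ each of the series
$$
\{0:t_1:t_2:\dots:t_m\},\qquad \{0:t_1:t_1+t_2:\dots:t_1+\dots+t_m\}
$$
sums to zero over the shuffles of $(t_1,\dots,t_k)$ with $(t_{k+1},\dots,t_m)$.
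The {\it symmetry relations} are
\begin{equation}\label{sym}
\begin{split}
\{t_0:\dots:t_m\}&=\{t_1:\dots:t_m:t_0\}=(-1)^{m+1}\{t_m:\dots:t_0\}\\
&=\{-t_0:\dots:-t_m\}.
\end{split}
\end{equation}
With indices taken modulo $m+1$, the cobracket is
\begin{equation}\label{cob}
\delta\{t_0:\dots:t_m\}=\sum_{i=1}^{m-1}\sum_{j=0}^{m}
\{t_{j+i+1}:\dots:t_{j+m+1}\}\wedge\{t_j:\dots:t_{j+i}\}.
\end{equation}
We write $H^i_{(w,m)}(\D)$ for the cohomology in weight $w$ and depth $m$ of the
complex $\D\to\Lambda^2\D\to\Lambda^3\D\to\cdots$, which starts in degree $1$.

\medskip
{\bf 3. The results}. The main result of [G1] is part b) of the following
theorem (theorem 1.5 there). Part a), theorem 1.4 there, is due to Euler and
Zagier [Z].

\begin{theorem}\label{A}
Let $m=2$ or $3$. Then $\dim\overline Z_{w,m}\leq\dim\D_{w,m}$, and both spaces
vanish if $w+m$ is odd or $w=m$. In the remaining weights $w>m$,
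$$
{\rm a)}\quad \dim\D_{w,2}=\Bigl[\frac{w-2}{6}\Bigr],\qquad\qquad
{\rm b)}\quad \dim\D_{w,3}=\Bigl[\frac{(w-3)^2-1}{48}\Bigr].
$$
\end{theorem}

Sections 2 and 3 prove this theorem from the definitions, quoting no result.
Goncharov derived it from the next statement (theorem 1.3 and section 7 of [G1]).
We do not need that statement for theorem \ref{A}, but we give a short proof of
it as well, in sections 4 and 5.

Let $V_m$ be the standard representation of $GL_m$. Let ${\cal P}_d$ be the space
of homogeneous polynomials $p(a,b)$ of degree $d$ that are even in each variable
and satisfy
\begin{equation}\label{per}
p(a,b)=-p(b,a),\qquad p(a,b)=p(a,a+b)+p(a+b,b),\qquad p(a,0)=0 .
\end{equation}

\begin{theorem}\label{B}
a) There are isomorphisms
\begin{align*}
H^i_{(w,2)}(\D)&\cong H^{i-1}(GL_2(\Z),S^{w-2}V_2\otimes\det), && i=1,2,\\
H^i_{(w,3)}(\D)&\cong H^{i}(GL_3(\Z),S^{w-3}V_3), && i=1,2,3.
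\end{align*}

b) The groups $H^1_{(w,3)}(\D)$ and $H^2_{(w,3)}(\D)$ vanish. The group
$H^3_{(w,3)}(\D)$ is dual to ${\cal P}_{w-3}$. Its dimension is that of the space
of cusp forms of weight $w-1$ for $SL_2(\Z)$.
\end{theorem}

{\bf Remark}. The twist by $\det$ is omitted in [G1] and appears in [G2]. The
constructions of [G1] at level $N>1$ are not treated here.

\medskip
{\bf 4. Earlier proofs, and what is different here}. The proof of theorem
\ref{A} b) in [G1] passes from $\D$ to a modular complex, and from there to the
Voronoi complex. It then computes the cohomology of $GL_3(\Z)$ from Borel's
vanishing theorem [BW] and the Borel--Serre boundary (see [BHHM] for this
computation), and takes an Euler characteristic. The inequality is obtained by
comparing two regularizations of the divergent values.

The closest later work is that of Ihara and Ochiai [IO]. They found that finite
reflection groups act on the depth three double shuffle space, and studied its
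dimension through their invariant theory. The idea of using these groups, on
which proposition \ref{main} rests, is theirs. We did not have the full text of
[IO] at hand, so we have not compared section 3 with it step by step and claim no
priority for that section. Our argument has the following features.

i) One truncated sum yields both shuffle relations. No iterated integral and no
comparison of regularizations is needed.

ii) In suitable coordinates, one remark about odd polynomials gives both the
dihedral symmetry and the parity statement. The dimension is then a count of
monomials. The count is exact because a periodic polynomial is constant. Neither
invariant theory nor the depth two case is used.

iii) Theorem \ref{B} a) follows from Voronoi's classical theorem by collapsing
some polygons to stars. The modular complex is not needed.

iv) In theorem \ref{B} b), commutation of elementary matrices and the maximum
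principle on a polydisc replace Borel's theorem and the boundary computation.

The regularization in section 2 is the harmonic one of [IKZ]. Deriving shuffle
relations from partial fractions goes back to Euler; see [KMT], and see [Se] for
another proof by truncated sums. Proposition \ref{h1} is well known, and its
proof is in the spirit of Steinberg [St]. The statement of lemma \ref{max} is a
case of a recent theorem of Ilin and Ono [IlO] on ternary period relations. We
have not compared our proof of it with theirs.

\section{Properties of truncated multiple $\zeta$-values}

{\bf 1. Regularization}. For arbitrary $n_i\geq1$ let $\zeta_N(n_1,\dots,n_m)$ be
the sum defining $\zeta(n_1,\dots,n_m)$, restricted to $k_m\leq N$. Put
$h_N:=\zeta_N(1)$. The sequences of the form $p(h_N)+O(N^{-\varepsilon})$, with
$p\in\R[X]$ and $\varepsilon>0$, form a ring. Such a sequence determines $p$, and
$\reg:=p(0)$ is a ring homomorphism.

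\begin{lemma}\label{reg}
Each sequence $\zeta_N(n_1,\dots,n_m)$ lies in this ring, and its image under
$\reg$ lies in $Z_{w,m}$. If $n_m>1$ the image is $\zeta(n_1,\dots,n_m)$.
\end{lemma}

{\bf Proof}. If $n_m>1$ the tail of the series is $O(N^{-1}\log^{m-1}N)$.
Otherwise the index ends in exactly $r\geq1$ ones. Multiply out
$h_N\,\zeta_N(n_1,\dots,n_{m-1})$ and order the summation variables. The result
is $r\,\zeta_N(n_1,\dots,n_m)$, plus sums of depth $m$ ending in $r-1$ ones, plus
sums of depth $m-1$, all of weight $w$. As $\reg h_N=0$, induction on $(m,r)$
finishes the proof. $\Box$

\medskip
{\bf 2. Relations}. In depth three all shuffle relations for a series $F$ are,
up to renaming variables, the single equation
\begin{equation}\label{sh}
F(t_1,t_2,t_3)+F(t_2,t_1,t_3)+F(t_2,t_3,t_1)=0.
\end{equation}

\begin{proposition}\label{dsh}
Let $m=2$ or $3$ and $w>m$. The classes of the numbers
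$\reg\zeta_N(n_1,\dots,n_m)$ in $\overline Z_{w,m}$ satisfy the double shuffle
relations.
\end{proposition}

{\bf Proof}. Let $m=3$. The first relation follows from lemma \ref{reg} and
\begin{align*}
\zeta_N(a)\zeta_N(b,c)={}&\zeta_N(a,b,c)+\zeta_N(b,a,c)+\zeta_N(b,c,a)\\
&+\zeta_N(a+b,c)+\zeta_N(b,a+c).
\end{align*}
The series in the second relation is obtained by applying $\reg$ to the
coefficients of
$$
F_N(t_1,t_2,t_3)=\sum_{l_i>0,\ l_1+l_2+l_3\leq N}
\frac{1}{\alpha_1(\alpha_1+\alpha_2)(\alpha_1+\alpha_2+\alpha_3)},
\qquad \alpha_i:=l_i-t_i .
$$
The range of summation is symmetric in the $l_i$, and
$$
\frac1{\alpha_1(\alpha_1+\alpha_2)}+\frac1{\alpha_2(\alpha_1+\alpha_2)}
+\frac1{\alpha_2(\alpha_2+\alpha_3)}
=\frac{\alpha_1+\alpha_2+\alpha_3}{\alpha_1\alpha_2(\alpha_2+\alpha_3)} .
$$
So for $F=F_N$ the left side of (\ref{sh}) equals
$$
\sum_{a,b,c\geq1}\bigl(\zeta_N(a)\zeta_N(b,c)-E_N(a,b,c)\bigr)\,
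t_1^{a-1}t_2^{b-1}(t_2+t_3)^{c-1},
$$
where $E_N(a,b,c):=\sum'\zeta_{k-1}(b)\,l^{-a}k^{-c}$, and $\sum'$ runs over
$1\leq l,k\leq N$ with $l+k>N$. It remains to see that $\reg E_N\in Z_{w,2}$ when
$a+b+c=w>3$.

Using $\frac1{lk}=\frac1{l+k}\bigl(\frac1l+\frac1k\bigr)$ twice, we find
$$
{\sum}'\frac1{lk}=h_N^2-2\zeta_N(1,1)=\zeta_N(2),
$$
$$
{\sum}'\frac1{l^2k}={\sum}'\frac1{lk^2}\leq
\frac1N{\sum}'\Bigl(\frac1{lk}+\frac1{k^2}\Bigr)=\frac{\zeta_N(2)+h_N}{N}.
$$
If $a>1$ or $c>1$, the bound $\zeta_{k-1}(b)\leq h_N$ now gives $\reg E_N=0$.
If $a=c=1$, then $b>1$ and $\zeta_{k-1}(b)=\zeta(b)+O(1/k)$. Hence
$\reg E_N=\zeta(2)\zeta(b)\in Z_{w,2}$.

For $m=2$ the same computation has error term $\sum'l^{-a}k^{-c}$ with
$a+c=w>2$, and $\reg$ sends it to zero. $\Box$

\section{The dihedral Lie coalgebra in depths two and three}

{\bf 1. Generators as monomials}. Identify $\{n_1,\dots,n_m\}$ with the monomial
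$\prod v_i^{n_i-1}/(n_i-1)!$ in $V:=\Q[v_1,\dots,v_m]$. Weight $w$ corresponds to
degree $w-m$. Put $v_0:=-(v_1+\dots+v_m)$ and $s_i:=v_i+\dots+v_m$, so that
$s_0=0$. Then
$$
\{t_0:\dots:t_m\}=\exp\Bigl(\sum_{i=0}^m t_iv_i\Bigr),\qquad
\{0:t_1:t_1+t_2:\dots\}=\exp\Bigl(\sum_{i=1}^m t_is_i\Bigr).
$$
Thus permuting the $t_i$ amounts to the inverse permutation of the $v_i$ in the
first series, and of the $s_i$ in the second. Let $J\subset V$ be the subspace
spanned by the double shuffle relations alone.

\medskip
{\bf 2. Depth three}. We use the coordinates
$$
x:=v_1+v_2,\qquad y:=v_2+v_3,\qquad z:=v_1+v_3 .
$$
Permutations of $v_1,v_2,v_3$ permute $x,y,z$. Permutations of $s_1,s_2,s_3$
permute
$$
y+x=s_1+s_2-s_3,\qquad y-x=s_2+s_3-s_1,\qquad z=s_1+s_3-s_2 .
$$
Let $W$ be the group of signed permutations of $(x,y,z)$, and $W'$ that of
$(y+x,y-x,z)$. The stabilizer of $\pm z$ in either of them is the same group $M$
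of order $16$, generated by $x\leftrightarrow y$ and the sign changes of $x,y,z$.
The invariants are visibly
\begin{align*}
R&:=V^M=\{\mbox{polynomials in $x^2,y^2,z^2$ that are symmetric in $x,y$}\},\\
A&:=V^W=\{\mbox{symmetric polynomials in $x^2,y^2,z^2$}\},\\
B&:=V^{W'}=\{\mbox{symmetric polynomials in $(y+x)^2,(y-x)^2,z^2$}\}.
\end{align*}

\begin{proposition}\label{main}
$\D_{\bullet,3}=V/J=R/(A+B)$.
\end{proposition}

{\bf Proof}. Exchanging $t_1$ and $t_3$ in (\ref{sh}) and subtracting gives
$F(t_1,t_2,t_3)=F(t_3,t_2,t_1)$. Given this, (\ref{sh}) says that the cyclic sum
of $F$ is zero. So $J$ is the sum of the images of
$$
1-\sigma,\qquad 1+\rho+\rho^2,\qquad 1-\sigma',\qquad 1+\rho'+\rho'^2 .
$$
Here $\sigma$ exchanges $v_1$ and $v_3$, $\rho$ permutes $v_1,v_2,v_3$
cyclically, and $\sigma',\rho'$ do the same to $s_1,s_2,s_3$. In the coordinates
$x,y,z$ the map $\sigma$ is $x\leftrightarrow y$ and $\sigma'$ is $x\mapsto-x$.

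Therefore $J$ contains every polynomial odd in $x$, and hence every polynomial
odd in $y$. If $P$ is odd in $z$, then one of $\rho P,\rho^2P$ is odd in $x$ and
the other is odd in $y$, so $P\in J$ too. It follows that $gP\equiv P$ modulo $J$
for all $P\in V$ and $g\in M$. The relations (\ref{sym}) are the cases where $g$
sends $(x,y,z)$ to $(y,-x,-z)$, $(x,-y,-z)$ and $(-x,-y,-z)$. So
$\D_{\bullet,3}=V/J$.

Let $\pi:V\to R$ be the average over $M$. Its kernel lies in $J$, so
$V/J=R/\pi J$. Now $\pi(1-\sigma)=\pi(1-\sigma')=0$, while
$\frac13\pi(1+\rho+\rho^2)$ and $\frac13\pi(1+\rho'+\rho'^2)$ are the averages
over $W$ and $W'$. Hence $\pi J=A+B$. $\Box$

\begin{lemma}\label{int}
$A\cap B=\Q$.
\end{lemma}

{\bf Proof}. Write $P\in A\cap B$ as a polynomial in $s_1,s_2,s_3$. It is
symmetric. It is invariant under $v_2\leftrightarrow v_3$, which is the
substitution $s_3\mapsto s_2-s_3$, and so by symmetry under
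$s_3\mapsto s_1-s_3$. Thus $P$ is periodic in $s_3$, with period $s_1-s_2$. It is
therefore independent of $s_3$, and by symmetry constant. $\Box$

\medskip
{\bf 3. Depth two}. Here $J$ is the sum of the images of $1+\sigma$ and
$1+\sigma'$, where $\sigma$ exchanges $v_1,v_2$ and $\sigma'$ exchanges
$s_1,s_2$. The second map is minus the transposition of $v_0$ and $v_2$. Hence
$(\sigma\sigma')^3=-1$, and $\sigma,\sigma'$ generate the group
$S_3\times\{\pm1\}$ acting on $v_0,v_1,v_2$. Modulo $J$ we get
$gP\equiv\pm P$, with the sign of the $S_3$-component of $g$. This includes
(\ref{sym}).

So $\D_{\bullet,2}=V/J$ is identified with the space of alternating polynomials
in $v_0,v_1,v_2$ of even degree. With $\Delta:=\prod_{i<j}(v_i-v_j)$, this is
\begin{equation}\label{two}
\D_{\bullet,2}=\Delta\cdot v_0v_1v_2\cdot
\Q\bigl[v_0^2+v_1^2+v_2^2,\ (v_0v_1v_2)^2\bigr].
\end{equation}

\medskip
{\bf 4. Proof of theorem \ref{A}}. Since $\D_{\bullet,m}=V/J$, proposition
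\ref{dsh} gives a surjection $\D_{w,m}\to\overline Z_{w,m}$ for $w>m$. For $w=m$
there is no convergent series of depth $m$, so $\overline Z_{m,m}=0$. The spaces
(\ref{two}) and $R/(A+B)$ vanish in degree $0$ and in odd degrees.

Let the degree be $w-m=2n>0$. By (\ref{two}), $\dim\D_{w,2}$ is the number of
pairs $i,j\geq0$ with $3+i+3j=n$. This is $[n/3]$, which proves a).

Counting monomials up to symmetry, we see that in degree $2n$ the space $R$ has
dimension $r_n=[(n+2)^2/4]$. Both $A$ and $B$ have dimension $a_n$, the number of
partitions of $n$ into at most three parts, which is the integer nearest to
$(n+3)^2/12$. By proposition \ref{main} and lemma \ref{int},
$$
\dim\D_{w,3}=r_n-2a_n=\Bigl\lfloor\frac{4n^2-1}{48}\Bigr\rfloor .
$$
For the last equality, note that both sides take the values $-1,0,0,0,1,2$ at
$n=0,\dots,5$, and that both increase by $n+3$ when $n$ is replaced by $n+6$.
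This proves b). $\Box$

\section{Relating the cobracket to $GL_2(\Z)$ and $GL_3(\Z)$}

{\bf 1. The cobracket is an average}. Let $L$ be the lattice with basis
$v_1,\dots,v_m$. The group $\Gamma:=GL(L)$ acts on $V$, and the part of $V$ of
degree $d$ is $S^dV_m$. Replacing $V_m$ by its dual would not change the
cohomology, since the two differ by an automorphism of $\Gamma$.

Let $S$ be a finite set of vectors of $L$, taken up to sign, that spans
$L\otimes\Q$. Its stabilizer $\Gamma_S$ is finite. Let $\epsilon_S(g)$ be the
sign of the permutation of $S$ induced by $g\in\Gamma_S$, and put
$$
\pi_S:=\frac1{|\Gamma_S|}\sum_{g\in\Gamma_S}\epsilon_S(g)\,g,\qquad V_S:=\pi_SV .
$$
We regard $V_S$ also as a quotient of $V$, via $\pi_S$. We need the sets
$$
K:=\{s_i-s_j\}_{0\leq i<j\leq m},\qquad U:=\{v_1,\dots,v_m\},
$$
and for $m=3$ also
$$
T:=\{v_1,v_2,v_1+v_2,v_3\},\qquad C:=\{v_0,v_1,v_2,v_3\}.
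$$
By (\ref{sym}), $\D_{\bullet,1}$ is the space of even polynomials in one
variable. Hence $\Lambda^m\D_{\bullet,1}=V_U$. By s.~3.3 we have
$\D_{\bullet,2}=V_K$ for $m=2$, and $\D_{\bullet,2}\otimes\D_{\bullet,1}=V_T$ for
$m=3$.

\begin{lemma}\label{avg}
Up to nonzero factors in the differentials, the parts of $\Lambda^*\D$ of depth
two and three are
$$
V_K\stackrel{\pi_U}{\lra}V_U\qquad\mbox{and}\qquad
R/(A+B)\stackrel{\pi_T}{\lra}V_T\stackrel{\pi_U}{\lra}V_U .
$$
\end{lemma}

{\bf Proof}. By (\ref{sym}) and (\ref{cob}), $-\delta\{t_0:t_1:t_2\}$ is the
cyclic sum of
$$
\{t_0:t_1\}\wedge\{t_0:t_2\}=\pi_U\exp\Bigl(\sum t_iv_i\Bigr).
$$
So $\delta=-3\pi_U$ on $V_K$. Likewise $-\delta\{t_0:t_1:t_2:t_3\}$ is the sum of
$$
\{t_0:t_1:t_2\}\wedge\{t_0:t_3\}=\pi_T\exp\Bigl(\sum t_iv_i\Bigr)
$$
over the eight dihedral permutations of the indices. These act on $V$ through
$M$, so $\delta=-8\pi_T$ on $R$. The last map is $\delta\wedge{\rm id}=-3\pi_U$.
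$\Box$

\medskip
{\bf 2. Voronoi's theorem}. We use the classical description of the cell complex
dual to Voronoi's decomposition ([V]; see also [So], [A]).

\smallskip
{\it For $m=2,3$ the group $\Gamma$ acts on a contractible regular cell complex
$Y$, simplicially on its barycentric subdivision. The $k$-cells of $Y$ are
indexed by the sets $S$ with $|K|-k$ elements that span $L\otimes\Q$ and lie in
some $gK$, $g\in\Gamma$. The cell $S'$ is a face of $S$ if and only if
$S'\supset S$.}

\smallskip
The cell $S$ is transverse to the Voronoi simplex whose vertices are indexed by
$S$, and $\Gamma$ acts on the orientation of the space of quadratic forms by
$\det^{m+1}$. So $\Gamma_S$ acts on the orientation of the cell by
$\epsilon_S\det^{m+1}$.

As the stabilizers are finite, $H^*(\Gamma,V\otimes\det^{m+1})$ is computed by
equivariant cellular cochains, and the orbit of $S$ contributes $V_S$. If
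$\Gamma_S$ permutes the codimension one faces of $S$ transitively, then the value
of a coboundary on $S$ is a nonzero multiple of $\pi_S$ applied to the value of
the cochain on one face.

\medskip
{\bf 3. Proof of theorem \ref{B} a)}. For $m=2$ the orbits are those of the
vertex $K$ and the edge $U$. The group $\Gamma_U$ exchanges the ends
$U\cup\{v_1\pm v_2\}$ of this edge. We get the first complex of lemma \ref{avg}.

For $m=3$ view $K$ as the set of edges of the complete graph on $\{0,1,2,3\}$.
Permutations of the four vertices act on $L$ and preserve $K$. The spanning
subsets of $K$ are the connected spanning subgraphs. So each $3$-cell is
equivalent to the tree $U$. Each $2$-cell is equivalent to the $4$-cycle $C$ or
to $T$, a triangle with a tail.

A subgraph with five edges contains exactly one $4$-cycle. Thus each edge of $Y$
lies on exactly one polygon of type $C$. Collapse each such polygon onto the star
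joining its centre to its vertices, sending every side to the path through the
centre. No two of these polygons share a side, so this is an equivariant
deformation retraction of their union. Attaching the other cells through it gives
a contractible $\Gamma$-complex $Y'$.

The vertices of $Y'$ are the sets $gK$ and the centres of the polygons $gC$. Its
edges are the pairs $gC\subset g'K$, oriented away from the centre. The only
linear relation in $C$ is $\sum v_i=0$, so $\Gamma_C=S_4\times\{\pm1\}$ has order
$48$. The vectors $\pm v_i$ are the vectors $(\pm x\pm y\pm z)/2$, so
$\Gamma_C=W$. Since $K=C\cup\{x,y\}$, the edge $C\subset K$ has stabilizer $M$.
Finally, $\rho'$ permutes the three $4$-cycles of $K$ cyclically. Hence
$\Gamma_K=W'$, and the edges of $Y'$ form one orbit.

The edges in the boundary of the cell $T$ of $Y'$ are indexed by the chains
$T\subset S\subset gK$ with $|S|=5$. In the complete graph, $S_4$ is transitive
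on pairs consisting of a triangle with a tail and one further edge. So $\Gamma_T$
is transitive on these chains. The chain $T\subset T\cup\{v_0\}\subset K$ gives
the edge $C\subset K$. The $2$-cells in the boundary of $U$ in $Y'$ are the sets
$U\cup\{v_i\pm v_j\}$, $1\leq i<j\leq3$, and they form the $\Gamma_U$-orbit of
$T$.

Thus, up to nonzero factors, the equivariant cochain complex of $Y'$ is
\begin{equation}\label{cx}
A\oplus B\lra R\stackrel{\pi_T}{\lra}V_T\stackrel{\pi_U}{\lra}V_U ,
\end{equation}
in degrees $0,\dots,3$, with first map $(P,Q)\mapsto Q-P$. In positive degrees it
has the cohomology of the second complex of lemma \ref{avg}. $\Box$

\medskip
{\bf Remark}. By (\ref{cx}), lemma \ref{int} says that $H^0(\Gamma,V)=\Q$. So the
dimension formula depends only on $H^0$, whereas the proof in [G1] uses $H^1$,
$H^2$ and $H^3$.

\section{Computing the cohomology in depth three}

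The complex (\ref{cx}) is zero in odd polynomial degrees, so we work in even
degree $d=w-3$.

\medskip
{\bf 1. The first cohomology}.

\begin{proposition}\label{h1}
$H^1(GL_3(\Z),S^dV_3)=0$.
\end{proposition}

{\bf Proof}. Call the variables $a,b,c$. The group is generated by their signed
permutations and the substitution $e:a\mapsto a+b$. Let $\gamma$ be a cocycle.
After subtracting a coboundary, it vanishes on the finite group of signed
permutations. For $\tau$ in that group we then have
$\gamma(\tau e\tau^{-1})=\tau\gamma(e)$.

For $\tau:b\mapsto-b$ this reads $-e^{-1}\gamma(e)=\tau\gamma(e)$. Setting $b=0$
shows that $b$ divides $\gamma(e)$. So $\gamma(e)=(e-1)P$ for a unique $P$ of
degree $d$ divisible by $a$. The same equation now reads
$(e^{-1}-1)(P-\tau P)=0$, so $P$ is even in $b$. It is even in $c$ because
$c\mapsto-c$ commutes with $e$. As $d$ is even, $P$ is also even in $a$.

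Now let $\tau$ be $b\leftrightarrow c$ or $a\leftrightarrow c$. Then
$g=\tau e\tau$ is $a\mapsto a+c$ or $c\mapsto c+b$, and
$\gamma(g)=(g-1)\tau P$. Since $g$ commutes with $e$, the equality
$\gamma(ge)=\gamma(eg)$ gives
$$
(g-1)(e-1)(P-\tau P)=0 .
$$
In the first case this means $\partial_a^2(P-\tau P)=0$. So $P$, being divisible
by $a^2$, is symmetric in $b,c$. In the second case it means
$\partial_a\partial_c(P-\tau P)=0$. So $a^ib^jc^k$ and $a^kb^jc^i$ have the same
coefficient in $P$ when $i,k>0$.

Together these show that for $i>0$ the coefficient of $a^ib^jc^k$ depends only on
the unordered triple $i,j,k$. Adding a polynomial in $b^2,c^2$, which does not
change $(e-1)P$, we can therefore make $P$ invariant under all signed
permutations. Then $\gamma$ agrees with the coboundary of $P$ on the generators.
$\Box$

\medskip
{\bf 2. The third cohomology}. Encode a linear form $\lambda$ on the weight $w$
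part of $\Lambda^3\D_{\bullet,1}$ by
$$
f(a,b,c):=\lambda\bigl(\{0:a\}\wedge\{0:b\}\wedge\{0:c\}\bigr).
$$
This is an arbitrary homogeneous polynomial of degree $d$ that is alternating and
even in each variable. By (\ref{cob}) applied to $\{0:a:a+b\}$, the form
$\lambda$ kills the image of $\delta$ if and only if
\begin{equation}\label{three}
f(a,b,c)=f(a,a+b,c)+f(a+b,b,c).
\end{equation}
So the space ${\cal F}_d$ of such polynomials satisfying (\ref{three}) is dual to
$H^3_{(w,3)}(\D)$.

\begin{lemma}\label{max}
The map $f\mapsto f(a,b,0)$ is an isomorphism ${\cal F}_d\to{\cal P}_d$.
\end{lemma}

{\bf Proof}. The image lies in ${\cal P}_d$. By (\ref{per}), for
$p\in{\cal P}_d$ the polynomial $p(a,b)+p(b,c)+p(c,a)$ lies in ${\cal F}_d$ and
maps to $p$. It remains to prove injectivity.

As $f$ is alternating, (\ref{three}) holds for each pair of arguments. Put
$s:=a+b+c$. Expand both terms on the right of (\ref{three}) in the pair of
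arguments $a+b$, $c$. Then use $f(a,a+b,s)+f(a+b,b,s)=f(a,b,s)$. This gives the
usual four-term relation for modular symbols,
\begin{equation}\label{four}
f(a,b,c)=f(s,b,c)+f(a,s,c)+f(a,b,s).
\end{equation}

Suppose that $f(a,b,0)=0$. Then $f/(abc)^2$ is a polynomial. Let $\mu$ be the
maximum of its modulus on the closed unit polydisc in $\C^3$. Thus
$|f|\leq\mu|abc|^2$ on the polydisc. By the maximum principle there is a point
with $|a|=|b|=|c|=1$ and $|f(a,b,c)|=\mu$.

Let $2\theta\leq\pi/3$ be the smallest angle between two of the lines
$\R a,\R b,\R c$ in $\C$. Permutations, sign changes and a common rotation of
$a,b,c$ preserve $|f|$. So we may assume that
$$
a=e^{i\theta},\qquad b=-e^{-i\theta},\qquad c=-e^{i\varphi},\qquad
3\theta\leq\varphi\leq\pi-3\theta .
$$
Put $r:=|a+b|^2=4\sin^2\theta\leq1$. Then
$$
|s|^2=1+r-4\sin\theta\sin\varphi\ \leq\ 1+r-4\sin\theta\sin3\theta=(1-r)^2 .
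$$
All the points in (\ref{three}) and (\ref{four}) therefore lie in the polydisc,
and these two relations give
$$
\mu\leq2r\mu,\qquad \mu\leq3(1-r)^2\mu .
$$
If $\mu>0$, the first inequality gives $r\geq1/2$, and the second then gives
$1\leq3/4$. Hence $\mu=0$ and $f=0$. $\Box$

\medskip
{\bf 3. Proof of theorem \ref{B} b)}. Only $H^2$ and the dimension of
${\cal P}_d$ remain. We write Hilbert series with $q^n$ marking degree $2n$.

As in s.~5.2, the cokernel of $\delta:\D_{\bullet,2}\to\Lambda^2\D_{\bullet,1}$
is dual to the space of polynomials, even in each variable, that satisfy the
first two conditions of (\ref{per}). In degree $d>0$ this space is
${\cal P}_d\oplus\Q(a^d-b^d)$. By part a) the kernel is
$H^0(GL_2(\Z),V\otimes\det)$. It is zero, since an $SL_2(\Z)$-invariant
polynomial is periodic in each variable and so constant. By (\ref{two}), the
series of $\oplus_d{\cal P}_d$ is therefore
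$$
\frac{q}{(1-q)(1-q^2)}-\frac{q^3}{(1-q)(1-q^3)}-\frac{q}{1-q}
=\frac{q^5}{(1-q^2)(1-q^3)} .
$$
The coefficient of $q^n$ is the familiar dimension of the space of cusp forms of
weight $2n+2$.

Put $\Pi:=1/\bigl((1-q)(1-q^2)(1-q^3)\bigr)$. The four terms of (\ref{cx}) have
series $2\Pi$, $(1+q+q^2)\Pi$, $(q^3+q^4)\Pi$ and $q^3\Pi$. Its Euler
characteristic is thus
$$
(1-q-q^2+q^4)\,\Pi=1-\frac{q^5}{(1-q^2)(1-q^3)} .
$$
By lemmas \ref{int} and \ref{max}, the two terms on the right are the
contributions of $H^0$ and $H^3$. Proposition \ref{h1} gives $H^1=0$. Hence
$H^2=0$. $\Box$

\vskip 3mm\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[A]}] Ash A.: {\it Cohomology of congruence subgroups of $SL(n,\Z)$},
Math. Ann. 249 (1980), 55--73.
\item[{[BHHM]}] Bajpai J., Harder G., Horozov I., Moya Giusti M.: {\it Boundary
and Eisenstein cohomology of $SL_3(\Z)$}, arXiv:1812.03734.
\item[{[BW]}] Borel A., Wallach N.: {\it Continuous cohomology, discrete
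subgroups, and representations of reductive groups}, Ann. of Math. Studies 94,
1980.
\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms, cyclotomy and modular
complexes}, Math. Res. Letters 5 (1998), 497--516; arXiv:1105.2076.
\item[{[G2]}] Goncharov A.B.: {\it The dihedral Lie algebras and Galois
symmetries of $\pi_1^{(l)}(\mathbb{P}^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J.
110 (2001), 397--487; arXiv:math/0009121.
\item[{[IKZ]}] Ihara K., Kaneko M., Zagier D.: {\it Derivation and double shuffle
relations for multiple zeta values}, Compositio Math. 142 (2006), 307--338.
\item[{[IO]}] Ihara K., Ochiai H.: {\it Symmetry on linear relations for multiple
zeta values}, Nagoya Math. J. 189 (2008), 49--62.
\item[{[IlO]}] Ilin V., Ono K.: {\it Ternary polynomial relations and periods of
cusp forms}, arXiv:2610.19309.
\item[{[KMT]}] Komori Y., Matsumoto K., Tsumura H.: {\it Shuffle products for
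multiple zeta values and partial fraction decompositions of zeta-functions of
root systems}, arXiv:0908.0670.
\item[{[Se]}] Seki S.: {\it A proof of the extended double shuffle relation
without using integrals}, arXiv:2402.18300.
\item[{[So]}] Soul\'e C.: {\it The cohomology of $SL_3(\Z)$}, Topology 17 (1978),
1--22.
\item[{[St]}] Steinberg R.: {\it Some consequences of the elementary relations in
$SL_n$}, Contemp. Math. 45 (1985), 335--350.
\item[{[V]}] Voronoi G.: {\it Nouvelles applications des param\`etres continus
\`a la th\'eorie des formes quadratiques, I}, J. Reine Angew. Math. 133 (1908),
97--178.
\item[{[Z]}] Zagier D.: {\it Periods of modular forms, traces of Hecke operators,
and multiple zeta values}, RIMS Kokyuroku 843 (1993), 162--170.
\end{itemize}

\end{document}
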